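\documentclass[11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\mbf}{\mathbf}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\JJ}{\mathbb{J}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Linear quantum systems: the Kalman filter for arbitrary initial states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The aim of this paper is to decide when the quantum Kalman filter, which is exact for a Gaussian initial state, is asymptotically exact for every initial state of a linear quantum system. A trace-norm error bound is derived first. It holds for all systems and all times, and it is attained up to a constant factor. The bound is then evaluated by means of the Kalman decomposition. It turns out that the conditional state always merges with the Gaussian state of the filter if and only if the unobservable subspace lies in the controllable subspace of the unmeasured noise and carries no pole in the open right half-plane. This condition is strictly weaker than detectability. Under an energy constraint, the worst-case error decays with an explicit exponent for detectable systems, and is exactly of order $t^{-1/2}$ for the other systems that satisfy the condition. The distance from the set of Gaussian states decays as the cube of these rates. Finally, the theory is applied to an opto-mechanical system with a quantum mechanics-free subsystem.
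\end{abstract}

\end{frontmatter}

\tableofcontents

\section{Introduction}

The state of a continuously monitored quantum system, conditioned on the measurement record, evolves according to a quantum filter. For a collection of harmonic oscillators this is a nonlinear stochastic equation in an infinite-dimensional space. If the system is \textit{linear} and its initial state is \textit{Gaussian}, the conditional state stays Gaussian, and the filter reduces to equations for a mean and a covariance. These form the quantum Kalman filter \cite{Bel92,DJ99,WD05,WM10}, which is derived in the tutorial of Zhang and Dong \cite[Theorem 5.1]{ZD22}. The derivation uses Gaussianity, so it does not cover number states, cat states, or even mixtures of two coherent states.

It is commonly expected that monitoring makes such states Gaussian in the long run. For a free particle under position measurement this was conjectured by Di\'osi \cite{Dio88}, and established through the work of Kolokoltsov \cite{Kol98} and of Bassi, D\"urr and Kolb \cite{BDK10}; see the recent survey \cite[Section 6.2]{Kol26}. Related results concern a damped cavity \cite{DS12}, non-demolition measurement of an observable with continuous spectrum \cite{BCF+17,BBJ18}, and repeated position measurements with a quadratic Hamiltonian \cite{BBFF21}. For general linear systems, the role of detectability in the Riccati equation is pointed out in \cite{WD05}, and the filter is solved for arbitrary initial states in \cite{WWD20}. Filter stability and purification of finite-level systems are studied in, e.g., \cite{MK06,vH09a,AMR11,BAGG26}. For classical linear systems with non-Gaussian initial data, Ocone and Pardoux \cite{OP96}, building on \cite{Mak86}, proved weak merging with the Kalman filter under detectability and stabilizability. Further results under detectability are given in \cite{vH09b,NP26}.

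In this paper the question is settled for all time-invariant linear quantum systems under homodyne detection, with any number of modes and unmonitored channels. We give a necessary and sufficient condition for convergence in trace norm (Theorem \ref{thm:criterion}), and the exact order of the error (Theorem \ref{thm:rates}). To our knowledge, neither has been obtained before. The condition admits undetectable systems with quantum non-demolition (QND) variables, and for these the rate is always $t^{-1/2}$.

Three classical tools are adapted in the proofs: Stein's operator \cite{Ste72}, the Gaussian rotation argument of Maurey and Pisier \cite{Pis86}, and the Hamiltonian matrix of a Riccati equation \cite{ZDG96}. Expansions of Edgeworth type for bosonic states have been used before for the quantum central limit theorem \cite{BGM24}.

The model and the two filters are recalled in Section \ref{sec:system}. The main results are stated in Section \ref{sec:main}. In Section \ref{sec:error}, the error of the Kalman filter is reduced to one deterministic function of time, whose decay is determined in Section \ref{sec:decay}. The proofs are completed in Section \ref{sec:proofs}. Examples are presented in Section \ref{sec:examples}, and Section \ref{sec:conclusion} concludes.

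\medskip
\textit{Notation}.
\begin{itemize}
\item We write $\imath=\sqrt{-1}$ and $\JJ_k=\bigl[\begin{smallmatrix}0&I_k\\-I_k&0\end{smallmatrix}\bigr]$. An asterisk denotes a complex conjugate or an operator adjoint.
\item The quadratures $\mbf{x}=[\mbf{q}^\top\ \mbf{p}^\top]^\top$ of $n$ oscillators satisfy $[\mbf{x},\mbf{x}^\top]=\imath\JJ_n$. The number operator is $\mbf{N}=\sum_j\mbf{a}_j^\ast\mbf{a}_j$. A state is a density operator on $L_2(\mathbb{R}^n)$.
\item $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms, and $\mathscr{T}$ is the space of self-adjoint trace-class operators. For $X\in\mathscr{T}$, let $\chi_X(\xi)=\Tr[Xe^{\imath\xi^\top\mbf{x}}]$.
\item $\gamma(\mu,V)$ is the Gaussian state with characteristic function $\exp(\imath\xi^\top\mu-\frac12\xi^\top V\xi)$. Here $V\geq\pm\frac{\imath}{2}\JJ_n$, and hence $V>0$. For a state $\rho$, define $g(\rho)\triangleq\inf_{\mu,V}\|\rho-\gamma(\mu,V)\|_1$.
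\item $f\asymp h$ means that $f/h$ lies between two positive constants for all $t\geq1$.
\end{itemize}

\section{Quantum linear systems and their filters}\label{sec:system}

\subsection{The model}

We use the real quadrature model of \cite[Section 2]{ZD22}, with $m$ vacuum input fields, scattering matrix $I_m$, and a deterministic, locally integrable drive $u$:
\begin{equation}\label{eq:sys}
\begin{aligned}
d\mbf{x}&=\mathbb{A}\mbf{x}\,dt+\mathbb{E}u\,dt+\mathbb{B}\,d\mathcal{U},&
d\mathcal{Y}&=\mathbb{C}\mbf{x}\,dt+d\mathcal{U},\\
\mathbb{A}&=\JJ_n\bigl(\mathbb{H}+\tfrac12\mathbb{C}^\top\JJ_m\mathbb{C}\bigr),&
\mathbb{B}&=\JJ_n\mathbb{C}^\top\JJ_m .
\end{aligned}
\end{equation}
The real matrices $\mathbb{H}=\mathbb{H}^\top$ and $\mathbb{C}$ are arbitrary. The record $Y(t)$ consists of the first $m_1\leq m$ entries of $\sqrt2\,\mbf{Q}_{\rm out}(t)$, where $\mbf{Q}_{\rm out}$ is the upper half of $\mathcal{Y}$. Other detection phases, heterodyne detection, detector loss and thermal baths are included by changing $\mathbb{C}$ and adding channels \cite{WM10}.

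Let $\mathbb{C}_1$ and $\mathbb{C}_2$ be the rows of $\mathbb{C}$ for the $q$ and $p$ quadratures of the monitored channels, and let $\mathbb{C}_3$ be the remaining rows. Define
\begin{equation}\label{eq:ABC}
\begin{aligned}
C&\triangleq\sqrt2\,\mathbb{C}_1,& M&\triangleq-\tfrac{1}{\sqrt2}\JJ_n\mathbb{C}_2^\top,\\
A&\triangleq\mathbb{A}-MC,& B&\triangleq\tfrac1{\sqrt2}\JJ_n[\mathbb{C}_1^\top\ \ \mathbb{C}_3^\top].
\end{aligned}
\end{equation}
Then $BB^\top=\frac12\mathbb{B}\mathbb{B}^\top-MM^\top$ is the intensity of the noise that is uncorrelated with the measurement noise. Moreover,
\begin{equation}\label{eq:A}
A=\JJ_n(H_0+\Sigma),
\end{equation}
where $H_0=\mathbb{H}+\frac12(\mathbb{C}_1^\top\mathbb{C}_2+\mathbb{C}_2^\top\mathbb{C}_1)$ is symmetric and $\Sigma=\frac12\mathbb{C}_3^\top\JJ_{m-m_1}\mathbb{C}_3$ is skew-symmetric.

\subsection{Quantum filter and quantum Kalman filter}

Let $\mathsf{W}$ be the Wiener measure on the space of records, with filtration $\mathcal{F}_t$. The following facts are standard; see \cite{BH95,BvHJ07} for the first, and \cite{WD05,WM10}, \cite[Theorem 5.1]{ZD22} for the second.

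\begin{description}
\item[(F1)] The unnormalized filter is a family of positive linear maps $\cI_t:\mathscr{T}\to L_1(\mathcal{F}_t,\mathsf{W};\mathscr{T})$. The process $\ell_t(X)\triangleq\Tr\,\cI_t(X)$ is a $\mathsf{W}$-martingale starting at $\Tr X$. For an initial state $\rho$, the law $P_\rho$ of the record has density $\ell_t(\rho)$ on $\mathcal{F}_t$, and the conditional state is
\[
\rho_t=\cI_t(\rho)/\ell_t(\rho).
\]
Given $\mathcal{F}_s$, the future is described by the filter restarted from $\rho_s$. If $m_1=m$, pure states remain pure.

\item[(F2)] For the initial state $\sigma_0=\gamma(\mu_0,V_0)$, the conditional state is $\sigma_t=\gamma(\mu_t,V_t)$, where
\begin{align}
d\mu_t&=(\mathbb{A}\mu_t+\mathbb{E}u)dt+(V_tC^\top+M)(dY-C\mu_tdt),\label{eq:mean}\\
\dot V_t&=AV_t+V_tA^\top+BB^\top-V_tC^\top CV_t .\label{eq:ric}
\end{align}
Also $\log\ell_t(\sigma_0)=\int_0^t(C\mu_s)^\top dY-\frac12\int_0^t|C\mu_s|^2ds$.
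\end{description}

From now on the true initial state $\rho$ is arbitrary, and $E_\rho$ is the expectation under $P_\rho$. The Kalman filter \eqref{eq:mean}--\eqref{eq:ric} is started from an arbitrary Gaussian state $\sigma_0$ and is driven by the true record. Our task is to compare $\sigma_t$ with $\rho_t$.

\section{Controllability, observability and the main results}\label{sec:main}

Denote the unobservable subspace of $(C,A)$ and the controllable subspace of $(A,B)$ by
\[
\cN\triangleq\bigcap_{k\geq0}\ker(CA^k),\qquad \cR\triangleq\sum_{k\geq0}\mathrm{im}(A^kB).
\]
Note that $\cN$ is also the unobservable subspace of $(C,\mathbb{A})$, and that $A=\mathbb{A}$ on $\cN$.

\begin{definition}\label{def:types}
The monitored system is of
\begin{itemize}
\item \textit{type I} if it is detectable, i.e., $A|_{\cN}$ is Hurwitz stable or $\cN=\{0\}$;
\item \textit{type II} if it is not detectable, $\cN\subset\cR$, and $A|_{\cN}$ has no eigenvalue with positive real part;
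\item \textit{type III} otherwise.
\end{itemize}
\end{definition}

The first result tells when the Kalman filter is asymptotically exact. No moments of $\rho$ are assumed to exist.

\begin{theorem}\label{thm:criterion}
The following statements are equivalent.
\begin{description}
\item[(a)] The system is of type I or II.
\item[(b)] For all $\rho$ and all Gaussian $\sigma_0$, $\|\rho_t-\sigma_t\|_1\to0$ $P_\rho$-almost surely (a.s.).
\item[(c)] For all $\rho$, $g(\rho_t)\to0$ $P_\rho$-a.s.
\end{description}
If every channel is monitored, they are also equivalent to
\begin{description}
\item[(d)] For all $\rho$, $\Tr[\rho_t^2]\to1$ $P_\rho$-a.s.
\end{description}
\end{theorem}

To state the rates, introduce the Hamiltonian matrix
\[
\cH\triangleq\begin{bmatrix}A&BB^\top\\ C^\top C&-A^\top\end{bmatrix}.
\]
For a system of type I it has no eigenvalue on the imaginary axis, as will be seen in Section \ref{sec:decay}. In that case let $\lambda$ be the smallest positive real part of its eigenvalues, and let $d$ be the largest size of a Jordan block whose eigenvalue has real part $\lambda$. Define
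\[
r(t)\triangleq\begin{cases}t^{d-1}e^{-\lambda t},&\text{type I},\\ t^{-1/2},&\text{type II},\\ 1,&\text{type III}.\end{cases}
\]

\begin{theorem}\label{thm:rates}
Fix a Gaussian state $\sigma_0$.
\begin{description}
\item[(i)] For every $\bar N>\Tr[\sigma_0\mbf{N}]$,
\[
\sup_{\rho:\ \Tr[\rho\mbf{N}]\leq\bar N}E_\rho\|\rho_t-\sigma_t\|_1\asymp r(t).
\]
\item[(ii)] If $\Tr[\rho\mbf{N}]<\infty$, then $\|\rho_t-\sigma_t\|_1=O(r(t))$ $P_\rho$-a.s. If $\Tr[\rho\mbf{N}^3]<\infty$, then $g(\rho_t)=O(r(t)^3)$ $P_\rho$-a.s.
\item[(iii)] If $\cN=\{0\}$, both conclusions of (ii) hold for every state $\rho$.
\item[(iv)] There is a mixture $\rho$ of two Gaussian states such that, $P_\rho$-a.s., $\limsup_{t\to\infty}g(\rho_t)/r(t)^3>0$.
\end{description}
\end{theorem}

\begin{remark}
Statement (b) gives filter stability in the usual sense. If $\rho'$ is a wrong initial state with $P_\rho\ll P_{\rho'}$, then both $\rho_t$ and $\rho_t'$ merge with $\sigma_t$, and so with each other, $P_\rho$-a.s.
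\end{remark}

\begin{remark}
A Hurwitz stable system is of type I for every measurement. On the other hand, $\cN$ contains the unobservable subspace of $(\mathbb{C},\mathbb{A})$, and $\cR$ lies in the controllable subspace of $(\mathbb{A},\mathbb{B})$. Hence a system whose quantum Kalman canonical form \cite{ZGPG18} contains a decoherence-free subsystem is of type III for every measurement.
\end{remark}

Definition \ref{def:types} places no separate condition on the uncontrollable poles. The reason is the following consequence of physical realizability.

\begin{lemma}\label{lem:PR}
Every eigenvalue of $-A^\top|_{\cR^\perp}$ is an eigenvalue of $A|_{\cN}$. Moreover, $\cN\subset\cR$ for systems of type I.
\end{lemma}

\begin{proof}
Let $\beta\in\cR^\perp$. From $B^\top\beta=0$ we get $C\JJ_n\beta=0$ and $\Sigma\JJ_n\beta=0$. By Eq.~\eqref{eq:A},
\[
A\JJ_n\beta=\JJ_nH_0\JJ_n\beta=-\JJ_nA^\top\beta .
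\]
As $\cR^\perp$ is $A^\top$-invariant, $\JJ_n\cR^\perp$ is an $A$-invariant subspace of $\ker C$. It therefore lies in $\cN$, and the first claim follows. For type I and $\alpha\in\cN$, we then have $\beta^\top\alpha=(e^{-A^\top t}\beta)^\top e^{At}\alpha\to0$. Thus $\cN$ is orthogonal to $\cR^\perp$.
\end{proof}

The lemma fails for classical systems. For example, $\dot x=-x$ without noise or observation is detectable, but the total variation distance between two distributions of $x$ never decreases.

\section{Error of the quantum Kalman filter}\label{sec:error}

In this section no assumption is made on the type of the system. Define $\Phi_t$, $F_t$ and $\eps_t$ by
\begin{equation}\label{eq:F}
\dot\Phi_t=(A-V_tC^\top C)\Phi_t,\quad \Phi_0=I,\qquad
F_t\triangleq\Phi_t^\top V_t^{-1}\Phi_t,\qquad \eps_t\triangleq\sqrt{\Tr F_t}.
\end{equation}
These quantities are deterministic. Denote $\sigma_t^v\triangleq\gamma(\mu_t+\Phi_tv,V_t)$ for $v\in\mathbb{R}^{2n}$. By (F2),
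\begin{equation}\label{eq:shift}
\cI_t(\sigma_0^v)=\ell_t(\sigma_0^v)\,\sigma_t^v .
\end{equation}

\subsection{Expansion around a Gaussian state}

Let $\mathscr{S}\subset\mathscr{T}$ be the set of operators whose characteristic functions are Schwartz functions, with the Schwartz topology. We use the following facts from \cite{KKW16}. The set $\mathscr{S}$ contains every $X\in\mathscr{T}$ with finitely many nonzero entries in the number basis. For polynomials $P,P'$ in $\mbf{x}$, the map $X\mapsto PXP'$ is continuous from $\mathscr{S}$ to the trace class.

Fix $\gamma=\gamma(\mu,V)$, and define two vectors of superoperators by
\begin{equation}\label{eq:stein}
\nabla X\triangleq\imath[\JJ_n\mbf{x},X],\qquad
\sS X\triangleq\tfrac12\bigl((\mbf{x}-\mu)X+X(\mbf{x}-\mu)\bigr)+V\nabla X .
\end{equation}
We call $\sS$ the Stein operator of $\gamma$. Both preserve self-adjointness, and the commutation relations give
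\begin{equation}\label{eq:chi}
\chi_{\nabla_jX}=-\imath\xi_j\chi_X,\qquad
\frac{\chi_{\sS_jX}}{\chi_\gamma}=-\imath\frac{\partial}{\partial\xi_j}\frac{\chi_X}{\chi_\gamma}.
\end{equation}
For a tuple $J=(j_1,\dots,j_k)\in\{1,\dots,2n\}^k$, write $|J|=k$ and $\sS_J=\sS_{j_1}\cdots\sS_{j_k}$, and similarly for other vectors. The empty tuple gives the identity.

Let $\cB_{\mu,\theta}$ be the quantum channel that mixes two $n$-mode inputs on beamsplitters of angle $\theta$, discards one output, and displaces the other, so that
\begin{equation}\label{eq:BS}
\chi_{\cB_{\mu,\theta}(X\otimes X')}(\xi)=e^{\imath(1-\cos\theta-\sin\theta)\xi^\top\mu}\,\chi_X(\xi\cos\theta)\,\chi_{X'}(\xi\sin\theta).
\end{equation}
For $k\geq1$ define
\[
\cB^{(k)}_\mu\triangleq\frac{(-1)^k}{(k-1)!}\int_0^{\pi/2}\tan^{k-1}(\theta/2)\,\cB_{\mu,\theta}\,d\theta .
\]
Since channels contract the trace norm,
\begin{equation}\label{eq:Bk}
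\|\cB^{(k)}_\mu(X\otimes X')\|_1\leq\frac{\pi}{2(k-1)!}\|X\|_1\|X'\|_1 .
\end{equation}

\begin{lemma}\label{lem:taylor}
Let $k\geq1$.
\begin{description}
\item[(i)] $\sS_j\gamma(\mu+v,V)=v_j\gamma(\mu+v,V)$. The real span of the states $\gamma(\mu+v,V)$, $v\in\mathbb{R}^{2n}$, is dense in $\mathscr{S}$, and hence in $\mathscr{T}$.
\item[(ii)] For $b_1,\dots,b_k\in\mathbb{R}^{2n}$,
\[
\|(b_1^\top\nabla)\cdots(b_k^\top\nabla)\gamma\|_1\leq k^{k/2}\prod_{l=1}^k(b_l^\top V^{-1}b_l)^{1/2}.
\]
\item[(iii)] For every $X\in\mathscr{S}$,
\begin{equation}\label{eq:taylor}
X=\sum_{|J|<k}\frac{(-1)^{|J|}}{|J|!}\Tr[\sS_JX]\,\nabla_J\gamma+\sum_{|J|=k}\cB_\mu^{(k)}(\sS_JX\otimes\nabla_J\gamma).
\end{equation}
\end{description}
\end{lemma}

\begin{proof}
(i) The eigenvalue equation follows from Eq.~\eqref{eq:chi}. Suppose a tempered distribution $T$ annihilates all the functions $e^{\imath\xi^\top v}\chi_\gamma(\xi)$. Then the Fourier transform of $\chi_\gamma T$ vanishes. As $\chi_\gamma$ has no zeros, $T=0$. Density follows from the Hahn--Banach theorem on taking self-adjoint parts.

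(ii) Let $\mbf{O}=b^\top V^{-1}(\mbf{x}-\mu)$. From $\sS\gamma=0$ we get $b^\top\nabla\gamma=-\frac12(\mbf{O}\gamma+\gamma\mbf{O})$. Therefore
\[
\|b^\top\nabla\gamma\|_1\leq\|\mbf{O}\gamma^{1/2}\|_2\|\gamma^{1/2}\|_2=(b^\top V^{-1}b)^{1/2}.
\]
For general $k$ we may assume $\mu=0$. The operator in question then has characteristic function $k^{k/2}\prod_l\chi_{b_l^\top\nabla\gamma}(\xi/\sqrt k)$. So it is $k^{k/2}$ times the image of $\bigotimes_l(b_l^\top\nabla\gamma)$ under a channel, namely one output of a balanced $k$-port beamsplitter.

(iii) Both sides are linear and continuous on $\mathscr{S}$. By (i) it suffices to treat $X=\gamma(\mu+v,V)$. The curve $f(s)=\gamma(\mu+sv,V)$ satisfies $f^{(l)}(s)=(-v^\top\nabla)^lf(s)$. Thus the first sum in Eq.~\eqref{eq:taylor} is $\sum_{l<k}f^{(l)}(0)/l!$. By Eq.~\eqref{eq:BS},
\[
\cB_{\mu,\theta}\bigl(X\otimes(-v^\top\nabla)^k\gamma\bigr)=\sin^k\theta\;f^{(k)}(\cos\theta).
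\]
Use $\tan(\theta/2)\sin\theta=1-\cos\theta$ and substitute $s=\cos\theta$. The second sum becomes $\int_0^1\frac{(1-s)^{k-1}}{(k-1)!}f^{(k)}(s)ds$. Hence Eq.~\eqref{eq:taylor} is Taylor's formula for $f(1)=X$.
\end{proof}

\subsection{Expansion of the conditional state}

In the rest of the paper $\sS$ is the Stein operator of $\sigma_0$, unless stated otherwise, and $\mathscr{D}$ is the real span of the states $\sigma_0^v$.

Positivity in (F1) gives $\|\cI_t(X)\|_1\leq\ell_t(|X|)$. For $X\in\mathscr{D}$, the process $\cI_t(X)$ has continuous paths by Eq.~\eqref{eq:shift}, and Doob's inequality yields
\[
\mathsf{W}\Bigl(\sup_t\|\cI_t(X)\|_1>a\Bigr)\leq\|X\|_1/a .
\]
As $\mathscr{D}$ is dense in $\mathscr{T}$, every $\cI_t(X)$ has a version that is continuous in trace norm. These versions are used throughout.

\begin{theorem}\label{thm:expansion}
Let $k\geq1$ and $\Tr[\rho\mbf{N}^k]<\infty$, and put $\sD\triangleq\Phi_t^\top\nabla$. Then $\sS_J\rho\in\mathscr{T}$ for $|J|\leq k$, and $\mathsf{W}$-a.s., for all $t$,
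\begin{equation}\label{eq:expansion}
\cI_t(\rho)=\sum_{|J|<k}\frac{(-1)^{|J|}}{|J|!}\ell_t(\sS_J\rho)\,\sD_J\sigma_t
+\sum_{|J|=k}\cB^{(k)}_{\mu_t}\bigl(\cI_t(\sS_J\rho)\otimes\sD_J\sigma_t\bigr).
\end{equation}
Moreover, for $|J|=l\geq1$,
\begin{equation}\label{eq:DJ}
\|\sD_J\sigma_t\|_1\leq l^{l/2}\prod_{i=1}^l(F_t)_{j_ij_i}^{1/2}\leq l^{l/2}\eps_t^{\,l}.
\end{equation}
\end{theorem}

\begin{proof}
\textit{Step 0.} Eq.~\eqref{eq:DJ} is Lemma \ref{lem:taylor}(ii), applied to $\sigma_t$ and the columns of $\Phi_t$.

\textit{Step 1.} Let $\rho=\sigma_0^v$. By Lemma \ref{lem:taylor}(i) and Eq.~\eqref{eq:shift}, we have $\cI_t(\sS_J\rho)=v_J\ell_t(\rho)\sigma_t^v$. Also $\sum_{|J|=l}v_J\sD_J=((\Phi_tv)^\top\nabla)^l$. So Eq.~\eqref{eq:expansion} is $\ell_t(\rho)$ times Eq.~\eqref{eq:taylor}, written for $X=\sigma_t^v$ around $\gamma=\sigma_t$. By linearity, Eq.~\eqref{eq:expansion} holds on $\mathscr{D}$.

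\textit{Step 2.} Let $\Pi_K$ be the spectral projection for $\mbf{N}\leq K$. For $|J|\leq k$, the operator $\sS_JX$ is a linear combination of terms $PXP'$ with polynomials of degree at most $k$. For such a polynomial, $P(\mbf{N}+1)^{-k/2}$ is bounded. Furthermore, $(\mbf{N}+1)^{k/2}\Pi_K\rho^{1/2}$ converges to $(\mbf{N}+1)^{k/2}\rho^{1/2}$ in Hilbert--Schmidt norm. Consequently, $\sS_J\rho\in\mathscr{T}$ and $\sS_J(\Pi_K\rho\Pi_K)\to\sS_J\rho$ in trace norm. As $\Pi_K\rho\Pi_K\in\mathscr{S}$, Lemma \ref{lem:taylor}(i) provides $X_i\in\mathscr{D}$ with $\|\sS_JX_i-\sS_J\rho\|_1\to0$ for all $|J|\leq k$.

\textit{Step 3.} The map $\cI_t$ is a contraction into $L_1$, and the bounds \eqref{eq:Bk} and \eqref{eq:DJ} are deterministic. Hence, for fixed $t$, Eq.~\eqref{eq:expansion} for $X_i$ passes to the limit in $L_1$. Both sides are continuous in $t$, so the identity holds for all $t$ simultaneously.
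\end{proof}

To pass to normalized states, define $R_t(X)\triangleq\ell_t(|X|)/\ell_t(\rho)$ for $X\in\mathscr{T}$. The denominator never vanishes, $P_\rho$-a.s. A nonnegative martingale stays at zero once it reaches zero. So for $s\leq t$ and $\Omega\in\mathcal{F}_s$,
\[
E_\rho[1_\Omega R_t(X)]\leq E_{\mathsf{W}}\bigl[1_\Omega1_{\{\ell_s(\rho)>0\}}\ell_t(|X|)\bigr]=E_\rho[1_\Omega R_s(X)].
\]
Thus $R_t(X)$ is a nonnegative $P_\rho$-supermartingale, and
\begin{equation}\label{eq:R}
E_\rho R_t(X)\leq\|X\|_1,\qquad P_\rho\Bigl(\sup_tR_t(X)>a\Bigr)\leq\|X\|_1/a .
\end{equation}

\begin{corollary}\label{cor:bound}
Let $\Tr[\rho\mbf{N}]<\infty$. Put $\mbf{K}=(I+2\imath V_0\JJ_n)(\mbf{x}-\mu_0)$ and $e(\rho)=(\sum_j\|\mbf{K}_j\rho^{1/2}\|_2^2)^{1/2}$. Then for all $t\geq0$ and $a>0$,
\begin{align}
E_\rho\|\rho_t-\sigma_t\|_1&\leq\frac\pi2\,e(\rho)\,\eps_t,\label{eq:upper}\\
P_\rho\bigl(\|\rho_s-\sigma_s\|_1>a\eps_s\text{ for some }s\geq0\bigr)&\leq\frac{\pi\sqrt{2n}}{2a}\,e(\rho).\label{eq:uniform}
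\end{align}
On the other hand, if $\rho=\sigma_0^v$, then for every record
\begin{equation}\label{eq:lower}
\|\rho_t-\sigma_t\|_1\geq2\,\mathrm{erf}\Bigl(\sqrt{v^\top F_tv/8}\Bigr).
\end{equation}
\end{corollary}

\begin{proof}
Theorem \ref{thm:expansion} with $k=1$ gives
\begin{equation}\label{eq:k1}
\|\cI_t(\rho)-\ell_t(\rho)\sigma_t\|_1\leq\frac\pi2\sum_j(F_t)_{jj}^{1/2}\,\ell_t(|\sS_j\rho|).
\end{equation}
By Eq.~\eqref{eq:stein}, $\sS_j\rho=\frac12(\mbf{K}_j\rho+\rho\mbf{K}_j^\ast)$, so that $\|\sS_j\rho\|_1\leq\|\mbf{K}_j\rho^{1/2}\|_2$. Divide Eq.~\eqref{eq:k1} by $\ell_t(\rho)$. The first part of Eq.~\eqref{eq:R} and the Cauchy--Schwarz inequality give Eq.~\eqref{eq:upper}. The second part, with $X=\sum_j|\sS_j\rho|$, gives Eq.~\eqref{eq:uniform}.

For $v\neq0$ let $\delta_t=(v^\top F_tv)^{1/2}$. The quadrature
\begin{equation}\label{eq:quad}
\delta_t^{-1}(\Phi_tv)^\top V_t^{-1}(\mbf{x}-\mu_t)
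\end{equation}
is normally distributed with unit variance in both $\sigma_t$ and $\sigma_t^v$, and its means are $0$ and $\delta_t$. The $L_1$ distance of these two laws is the right-hand side of Eq.~\eqref{eq:lower}.
\end{proof}

\begin{remark}
If the filter starts from the vacuum state, Eq.~\eqref{eq:upper} reads
\[
E_\rho\|\rho_t-\sigma_t\|_1\leq\pi\sqrt{\Tr[\rho\mbf{N}]\;\Tr F_t}.
\]
The constant does not depend on the system or on the number of modes.
\end{remark}

\section{Kalman decomposition and the decay of the error}\label{sec:decay}

The next result evaluates the function $\eps_t$ in Eq.~\eqref{eq:F}.

\begin{theorem}\label{thm:decay}
For every Gaussian state $\sigma_0$, we have $\eps_t\asymp r(t)$.
\end{theorem}

\begin{proof}
\textit{Step 0.} Let $\mathcal{C}=\mathrm{diag}(C,B^\top)$. For $z=(\alpha,\beta)\in\mathbb{R}^{2n}\times\mathbb{R}^{2n}$, put $Q(z)=\beta^\top\alpha$. Along solutions of $\dot z=\cH z$,
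\begin{equation}\label{eq:Q}
\frac{d}{dt}Q(z)=|\mathcal{C}z|^2 .
\end{equation}
By Eqs.~\eqref{eq:ric} and \eqref{eq:F}, $z(t)=(V_t\Phi_t^{-\top}a,\Phi_t^{-\top}a)$ is such a solution for each $a\in\mathbb{R}^{2n}$, and $Q(z(t))=a^\top F_t^{-1}a$. Therefore
\begin{equation}\label{eq:gram}
a^\top F_t^{-1}a=a^\top V_0a+\int_0^t|\mathcal{C}e^{\cH s}(V_0a,a)|^2ds .
\end{equation}
Equivalently,
\begin{equation}\label{eq:Fdot}
\dot F_t=-\Phi_t^\top\bigl(C^\top C+V_t^{-1}BB^\top V_t^{-1}\bigr)\Phi_t .
\end{equation}
In particular, $F_t$ and $\eps_t$ are nonincreasing.

\textit{Step 1.} Suppose the system is of type III. By Eq.~\eqref{eq:ric},
\[
e^{-At}V_te^{-A^\top t}\leq\Gamma_t\triangleq V_0+\int_0^te^{-As}BB^\top e^{-A^\top s}ds .
\]
For $v\in\cN$ we have $\Phi_tv=e^{At}v$. Hence, for any $\beta\neq0$,
\[
v^\top F_tv\geq v^\top\Gamma_t^{-1}v\geq\frac{(\beta^\top v)^2}{\beta^\top\Gamma_t\beta}.
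\]
If $\cN\not\subset\cR$, choose $v\in\cN$ and $\beta\in\cR^\perp$ with $\beta^\top v\neq0$. Then the denominator is constant. Otherwise, let $P$ be the spectral projection of $A$ for the open right half-plane. There is a nonzero $v\in\cN$ with $Pv=v$. Take $\beta=P^\top v$. Then $\beta^\top v=|v|^2$ and $e^{-A^\top s}\beta$ decays exponentially, so the denominator is bounded. In both cases $\eps_t\asymp1$.

\textit{Step 2.} From here on the system is of type I or II, so that $\cN\subset\cR$ by Lemma \ref{lem:PR}. The matrix $\cH$ differs from $\mathrm{diag}(A,-A^\top)$ by an output injection through $\mathcal{C}$. Thus the unobservable subspace of $(\mathcal{C},\cH)$ is $\mathcal{K}=\cN\times\cR^\perp$. Clearly $Q=0$ on $\mathcal{K}$.

In an orthonormal basis adapted to $\cN\subset\cR\subset\mathbb{R}^{2n}$, we have the Kalman decomposition
\[
A=\begin{bmatrix}A_1&\ast&\ast\\0&A_2&\ast\\0&0&A_3\end{bmatrix},\qquad
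B=\begin{bmatrix}B_1\\B_2\\0\end{bmatrix},\qquad C=[0\ \ C_2\ \ C_3].
\]
Here $A_i$ has size $n_i$, and $(A_2,B_2,C_2)$ is controllable and observable. In the order $(\alpha_1,\beta_3)$, $(\alpha_2,\beta_2)$, $(\alpha_3,\beta_1)$, the matrix $\cH$ is block upper triangular with diagonal blocks
\begin{equation}\label{eq:blocks}
\begin{bmatrix}A_1&0\\0&-A_3^\top\end{bmatrix},\qquad
\begin{bmatrix}A_2&B_2B_2^\top\\C_2^\top C_2&-A_2^\top\end{bmatrix},\qquad
\begin{bmatrix}A_3&0\\0&-A_1^\top\end{bmatrix}.
\end{equation}
The first block is $\cH|_{\mathcal{K}}$. By Lemma \ref{lem:PR}, its set of eigenvalues is that of $A|_{\cN}$, which lies in the closed left half-plane. The third block has the negatives of these eigenvalues. The second is the Hamiltonian matrix of a minimal realization, so it has $n_2$ eigenvalues in each open half-plane \cite[Chapter 13]{ZDG96}. In particular, $\cH$ has an eigenvalue on the imaginary axis exactly when the type is II.

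\textit{Step 3.} Let $\mathcal{Z}$ be the sum of $\mathcal{K}$ and the stable subspace of $\cH$. By Eq.~\eqref{eq:blocks}, $\dim\mathcal{Z}=(n_1+n_3)+n_2=2n$. A solution in $\mathcal{Z}$ is the sum of a polynomially bounded solution in $\mathcal{K}$ and an exponentially decaying one. Along it $Q$ tends to zero, and $Q$ is nondecreasing by Eq.~\eqref{eq:Q}. Hence $Q\leq0$ on $\mathcal{Z}$. But $Q(V_0a,a)>0$ for $a\neq0$. Consequently, the map that sends $a$ to the class $w$ of $(V_0a,a)$ in $\mathbb{R}^{4n}/\mathcal{Z}$ is an isomorphism.

Let $\cH_+$ be the map induced by $\cH$ on this quotient. Its spectrum lies in the closed right half-plane. Let $\bar z(s)$ be the class of $z(s)$ modulo $\mathcal{K}$. The pair induced on $\mathbb{R}^{4n}/\mathcal{K}$ is observable. Therefore the integrals of $|\mathcal{C}z|^2$ and $|\bar z|^2$ are uniformly comparable over unit intervals, and so over $[0,t]$ for $t\geq1$. The stable component of $\bar z$ contributes $O(|a|^2)$, and the other spectral component is isomorphic to $e^{\cH_+s}w$. Eq.~\eqref{eq:gram} now gives
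\[
a^\top F_t^{-1}a\asymp|w|^2+\int_0^t|e^{\cH_+s}w|^2ds\asymp\int_0^t|e^{\cH_+s}w|^2ds,
\]
uniformly in $a$. As $\Tr F_t$ is comparable to the largest eigenvalue of $F_t$,
\begin{equation}\label{eq:min}
\eps_t^{-2}\asymp\min_{|w|=1}\int_0^t|e^{\cH_+s}w|^2ds .
\end{equation}

\textit{Step 4.} For type I, $\cH_+$ is similar to the restriction of $\cH$ to its unstable subspace, and $-\cH_+$ is Hurwitz stable. Thus
\[
\int_0^t|e^{\cH_+s}w|^2ds=\int_0^t|e^{-\cH_+s}e^{\cH_+t}w|^2ds\asymp|e^{\cH_+t}w|^2 .
\]
By Eq.~\eqref{eq:min}, $\eps_t\asymp\|e^{-\cH_+t}\|\asymp t^{d-1}e^{-\lambda t}$.

\textit{Step 5.} For type II, $\cH_+$ inherits an imaginary eigenvalue from the third block in Eq.~\eqref{eq:blocks}. So some nonzero orbit is bounded, and the minimum in Eq.~\eqref{eq:min} is $O(t)$.

Conversely, every unit vector $w$ has a component $w'$, in some generalized eigenspace of $\cH_+$, whose norm exceeds a fixed positive constant. The corresponding component of $e^{\cH_+s}w$ is $e^{\zeta s}f(s)$, where $\mathrm{Re}\,\zeta\geq0$ and $f$ is a vector polynomial of degree less than $2n$ with $f(0)=w'$. By equivalence of norms on such polynomials,
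\[
\int_0^t|f(s)|^2ds=t\int_0^1|f(ts)|^2ds\geq c\,t\,|f(0)|^2,
\]
where $c>0$ depends only on $n$. As the spectral projections are bounded, the minimum in Eq.~\eqref{eq:min} is at least a constant times $t$. Hence $\eps_t\asymp t^{-1/2}$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
By Theorem \ref{thm:decay}, we may replace $r(t)$ by $\eps_t$.

\textit{Step 1.} The quantity $e(\rho)$ is bounded on the set $\Tr[\rho\mbf{N}]\leq\bar N$, so Eq.~\eqref{eq:upper} gives the upper bound in (i). For a small $c>0$, this set contains $\sigma_0^v$ whenever $v$ is $c$ times a coordinate vector. At each $t$, one of these vectors satisfies $v^\top F_tv\geq c^2\eps_t^2/(2n)$. Since $\eps_t\leq\eps_0$, Eq.~\eqref{eq:lower} gives the lower bound. The first claim of (ii) follows from Eq.~\eqref{eq:uniform}.

\textit{Step 2.} We prove the second claim of (ii). It is trivial for type III, so assume $\eps_t\to0$. Let $c_J=\ell_t(\sS_J\rho)/\ell_t(\rho)$, and define
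\[
b=\Phi_t\,[c_j]_j,\qquad \Xi=\Phi_t\,[c_{(j,l)}-c_jc_l]_{j,l}\,\Phi_t^\top .
\]
By Eq.~\eqref{eq:R}, the processes $R_t(\sS_J\rho)$ with $|J|\leq3$ are a.s.\ bounded, and $|c_J|\leq R_t(\sS_J\rho)$. Theorem \ref{thm:expansion} with $k=3$ thus gives $\|\rho_t-T_t\|_1=O(\eps_t^3)$ a.s., where
\[
T_t=\sigma_t-b^\top\nabla\sigma_t+\frac12\sum_{j,l}(\Xi+bb^\top)_{jl}\nabla_j\nabla_l\sigma_t .
\]
For fixed $t$, Eqs.~\eqref{eq:chi} and \eqref{eq:BS} show that the characteristic function of the remainder $\rho_t-T_t$ is $O(|\xi|^3)$. Hence every quadrature has a finite second moment in $\rho_t$, and $\rho_t$ has mean $\mu_t+b$ and covariance $V_t+\Xi$. In particular, $\gamma'=\gamma(\mu_t+b,V_t+\Xi)$ is a state.

Apply Eq.~\eqref{eq:taylor} with $k=3$ to $X=\gamma'$ around $\sigma_t$, whose Stein operator we denote by $\sS'$. Since
\[
\chi_{\gamma'}/\chi_{\sigma_t}=\exp\bigl(\imath\xi^\top b-\tfrac12\xi^\top\Xi\xi\bigr),
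\]
Eq.~\eqref{eq:chi} shows that the first sum is again $T_t$. The second sum is unchanged if $\sS'$ and $\nabla$ are replaced by $\hat{\sS}=V_t^{-1/2}\sS'$ and $\hat\nabla=V_t^{1/2}\nabla$. Put
\[
\hat b=V_t^{-1/2}b=O(\eps_t),\qquad \hat\Xi=V_t^{-1/2}\Xi V_t^{-1/2}=O(\eps_t^2),\qquad \mathsf{L}=\hat b-\hat\Xi\hat\nabla .
\]
Differentiating three times in Eq.~\eqref{eq:chi} yields
\[
\hat{\sS}_i\hat{\sS}_j\hat{\sS}_l\gamma'=\bigl(\mathsf{L}_i\mathsf{L}_j\mathsf{L}_l+\hat\Xi_{ij}\mathsf{L}_l+\hat\Xi_{il}\mathsf{L}_j+\hat\Xi_{jl}\mathsf{L}_i\bigr)\gamma' .
\]
For large $t$ we have $V_t+\Xi\geq V_t/2$. Lemma \ref{lem:taylor}(ii) then bounds $\|\hat\nabla_J\gamma'\|_1$ and $\|\hat\nabla_J\sigma_t\|_1$ by an absolute constant for $|J|\leq3$. So the second sum is $O(\eps_t^3)$, and
\[
g(\rho_t)\leq\|\rho_t-T_t\|_1+\|T_t-\gamma'\|_1=O(\eps_t^3).
\]

\textit{Step 3.} Suppose $\cN=\{0\}$. The Gramian $G_o=\int_0^1e^{\mathbb{A}^\top s}C^\top Ce^{\mathbb{A}s}ds$ is invertible. Define
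\[
\hat x=e^{\mathbb{A}}G_o^{-1}\int_0^1e^{\mathbb{A}^\top s}C^\top dY(s).
\]
By Eq.~\eqref{eq:sys}, $\mbf{x}(0)$ cancels in $\mbf{x}(1)-\hat x$, which is therefore an affine function of the vacuum inputs. As the record commutes with $\mbf{x}(1)$, the characteristic function of this difference is $E_\rho[e^{-\imath\xi^\top\hat x}\chi_{\rho_1}(\xi)]$, and it is Gaussian whatever $\rho$ is. In other words, the average of the states $\rho_1$, each displaced by $-\hat x$, is a Gaussian state. It follows that $\Tr[\rho_1\mbf{N}^3]<\infty$ a.s. Restart both filters at time $1$ and apply (ii). Since $r(t-1)=O(r(t))$, this proves (iii).

\textit{Step 4.} Some index $j$ satisfies $\limsup_t(F_t)_{jj}/\eps_t^2\geq1/(2n)$. Let $v$ be a nonzero multiple of the $j$th coordinate vector with $v^\top F_0v\leq1$. Then $\delta_t=(v^\top F_tv)^{1/2}$ lies in $(0,1]$, and $\limsup_t\delta_t/\eps_t>0$. Take $\rho=\frac23\sigma_0+\frac13\sigma_0^v$. By Eq.~\eqref{eq:shift},
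\begin{equation}\label{eq:mix}
\rho_t=(1-w_t)\sigma_t+w_t\sigma_t^v,\qquad \frac{w_t}{1-w_t}=\frac{\ell_t(\sigma_0^v)}{2\,\ell_t(\sigma_0)} .
\end{equation}
Let $h_s=C\Phi_sv$. Eq.~\eqref{eq:Fdot} gives $\int_0^\infty|h_s|^2ds\leq1$. The law $P_\rho$ is a mixture of $P_{\sigma_0}$ and $P_{\sigma_0^v}$. Under these two laws, (F2) and Girsanov's theorem give
\[
\log\frac{\ell_t(\sigma_0^v)}{\ell_t(\sigma_0)}=\int_0^th_s^\top d\nu_s\mp\frac12\int_0^t|h_s|^2ds,
\]
respectively, where $\nu$ is a Wiener process. This converges a.s., either to zero (if $h\equiv0$) or to a nondegenerate normal variable. Hence, $P_\rho$-a.s., $w_t$ has a limit outside $\{0,\frac12,1\}$.

In the state $\rho_t$, the quadrature \eqref{eq:quad} has characteristic function
\[
\varphi(s)=e^{-s^2/2}\bigl(1-w_t+w_te^{\imath\delta_ts}\bigr).
\]
Let $\psi$ be its characteristic function in any Gaussian state $\gamma$. Then $\psi(2)\psi(-1)^2$ is real, and $|\varphi(s)-\psi(s)|\leq\|\rho_t-\gamma\|_1$. Consequently,
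\begin{align*}
3g(\rho_t)&\geq\bigl|\mathrm{Im}\bigl(\varphi(2)\varphi(-1)^2\bigr)\bigr|\\
&=2e^{-3}w_t(1-w_t)|1-2w_t|\sin\delta_t\,(1-\cos\delta_t).
\end{align*}
As $\sin\delta\,(1-\cos\delta)$ is comparable to $\delta^3$ on $(0,1]$, this proves (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume (a), so that $\eps_t\to0$. Given $\rho$ and $\eta>0$, choose a state $\rho'$ with $\Tr[\rho'\mbf{N}]<\infty$ and $\|\rho-\rho'\|_1\leq\eta$. By linearity and Eq.~\eqref{eq:k1} for $\rho'$,
\[
\|\rho_t-\sigma_t\|_1\leq\frac\pi2\eps_t\sum_jR_t(\sS_j\rho')+2R_t(\rho-\rho').
\]
By Eq.~\eqref{eq:R}, the first term tends to zero a.s., and
\[
P_\rho\Bigl(\limsup_{t\to\infty}\|\rho_t-\sigma_t\|_1>a\Bigr)\leq2\eta/a .
\]
Letting $\eta\to0$ gives (b). Clearly (b) implies (c). By Theorem \ref{thm:rates}(iv), (c) fails for type III.

Finally, let $m_1=m$ and take $\sigma_0$ pure. Then $\sigma_t$ and $\sigma_t^v$ are pure, so (b) implies (d). For the mixture \eqref{eq:mix}, the Gaussian overlap $\Tr[\sigma_t\sigma_t^v]=e^{-\delta_t^2/4}$ gives
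\[
1-\Tr[\rho_t^2]=2w_t(1-w_t)\bigl(1-e^{-\delta_t^2/4}\bigr).
\]
For type III this does not tend to zero. Hence (d) implies (a).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A single-mode oscillator}

Let $n=m=m_1=1$ and $\mbf{L}=\sqrt\kappa\,\mbf{q}$ with $\kappa>0$. Then $C=[2\sqrt\kappa\ \ 0]$, $M=0$ and $BB^\top=\mathrm{diag}(0,\kappa)$.

The Hamiltonian $\mbf{H}=\mbf{p}^2/2$ gives the free particle of \cite{Kol98,BDK10}. Here $\cN=\{0\}$, and $\cH$ has the simple eigenvalues $\sqrt\kappa(\pm1\pm\imath)$. By Theorem \ref{thm:rates}(iii), every pure or mixed initial state satisfies, a.s.,
\[
\|\rho_t-\sigma_t\|_1=O\bigl(e^{-\sqrt\kappa\,t}\bigr),\qquad g(\rho_t)=O\bigl(e^{-3\sqrt\kappa\,t}\bigr).
\]
Neither exponent can be improved.

Next, let $\mbf{H}=-\frac{\vartheta}{2}(\mbf{q}\mbf{p}+\mbf{p}\mbf{q})$. Then $A=\mathrm{diag}(-\vartheta,\vartheta)$, and $\cN=\cR$ is the $p$-axis. For $V_0=I/2$, Eq.~\eqref{eq:gram} gives
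\[
\eps_t^2=\frac{4}{1+2\kappa\int_0^te^{-2\vartheta s}ds}.
\]
The type is I, II or III according as $\vartheta<0$, $\vartheta=0$ or $\vartheta>0$. In the last case, detection is perfect and there is no decoherence-free subsystem. Nevertheless, some states neither purify nor become Gaussian, because the QND variable $\mbf{q}$ shrinks before it has been resolved.

\subsection{An opto-mechanical system}

We now turn to the experiment in \cite{LOW+21}, in the idealized form of \cite[Subsection 6.2]{ZD22}, where mechanical damping is neglected. Two mechanical oscillators are coupled to a cavity, and
\begin{align*}
\dot{\mbf{q}}_-&=\omega\mbf{p}_+,&\dot{\mbf{p}}_+&=-\omega\mbf{q}_--2\sqrt2G\mbf{q}_c,\\
\dot{\mbf{q}}_+&=\omega\mbf{p}_-,&\dot{\mbf{p}}_-&=-\omega\mbf{q}_+,\\
\dot{\mbf{q}}_c&=-\tfrac\kappa2\mbf{q}_c-\sqrt\kappa\,\mbf{q}_{\rm in},&
\dot{\mbf{p}}_c&=-\tfrac\kappa2\mbf{p}_c-2\sqrt2G\mbf{q}_+-\sqrt\kappa\,\mbf{p}_{\rm in},
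\end{align*}
with $\omega,G,\kappa>0$. The outputs are $\mbf{q}_{\rm out}=\sqrt\kappa\,\mbf{q}_c+\mbf{q}_{\rm in}$ and $\mbf{p}_{\rm out}=\sqrt\kappa\,\mbf{p}_c+\mbf{p}_{\rm in}$. The pair $\{\mbf{q}_+,\mbf{p}_-\}$ is a quantum mechanics-free subsystem.

Suppose $\mbf{p}_{\rm out}$ is measured. The observable coordinates are $p_c,q_+,p_-$, and the unmeasured noise $\mbf{q}_{\rm in}$ reaches $q_c,p_+,q_-$. Hence $\cN=\cR$ is spanned by the last three axes. The eigenvalues of $A|_{\cN}$ are $\pm\imath\omega$ and $-\kappa/2$. So the system is not detectable, but it is of type II. The Kalman filter recovers the full three-mode conditional state from any initial state. Under the moment conditions of Theorem \ref{thm:rates}, its error is of order $t^{-1/2}$, and the distance from the Gaussian states is of order $t^{-3/2}$.

If $\mbf{q}_{\rm out}$ is measured instead, then $\cN=\{q_c=0\}$ and $\cR$ is the $p_c$-axis. The system is of type III, and non-Gaussianity can persist for all time.

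\section{Conclusion}\label{sec:conclusion}

In this paper, the quantum Kalman filter has been compared with the exact filter for arbitrary initial states. The worst-case trace-norm error under an energy constraint equals, up to constants, one function computed from the Riccati equation. According to the Kalman decomposition of the monitored system, this function decays exponentially, decays as $t^{-1/2}$, or stays bounded away from zero. The same classification decides whether all conditional states become Gaussian and, under perfect detection, pure. Our results assume constant system matrices and a fixed measurement. A structural criterion for adaptive measurements is left open.

\end{document}
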